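\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Faceted anomalous roughening of anharmonic surfaces driven by spatiotemporally correlated noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the one-dimensional Edwards-Wilkinson equation with an anharmonic elastic term of degree $m>1$, driven by noise with spatial and temporal correlation indices $\rho$ and $\theta$. Throughout the region $\rho+2\theta>1/2$, where the linear surface is super-rough, we prove that the global, local and dynamic exponents take their power-counting values. We then prove that every such anharmonicity turns super-roughening into faceted anomalous scaling, with a spectral exponent $\alpha_s$ strictly above the global exponent $\alpha$. The slope increments are bifractal, and $\alpha_s=\min\{1/2+\rho+2\theta,\ \alpha+c/2\}$, where $c\in(0,1]$ measures how rare small slopes are. For $m$ close to one the first branch applies and all these roughness exponents are explicit. The spectral exponent of this model had previously been derived only for time-independent noise.
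\end{abstract}

\maketitle

\section{Introduction}

Random forcing roughens an interface up to a correlation length $\xi=\min(L,t^{1/z})$, where $L$ is the system size and $z$ the dynamic exponent~\cite{BS}. The global width then behaves as $W\sim\xi^\alpha$. In the Family-Vicsek scenario~\cite{FV} the exponent $\alpha$ also governs distances $l\ll\xi$, but in general two more exponents are needed~\cite{Ramasco}:
\begin{equation}
\langle[h(x+l)-h(x)]^2\rangle^{1/2}\sim l^{\alpha_{\rm loc}}\xi^{\alpha-\alpha_{\rm loc}},\qquad
\langle|\hat h(k)|^2\rangle\sim k^{-2\alpha_s-1}\xi^{2(\alpha-\alpha_s)} .
\end{equation}
A surface is \emph{super-rough} if $\alpha_s=\alpha>1$. It has \emph{faceted} anomalous scaling if $\alpha_s>1$ and $\alpha_s\ne\alpha$. In both cases $\alpha_{\rm loc}=1$.

Al\'es and L\'opez~\cite{AL20}, following Pang and Tzeng~\cite{PT}, solved the linear Edwards-Wilkinson (EW) equation with noise spectrum $|k|^{-2\rho}|\omega|^{-2\theta}$. The roughness exponent is $\alpha_{\rm EW}=1/2+\rho+2\theta$. For $\rho+2\theta>1/2$ the surface is super-rough and its slope grows as a power $t^\kappa$. Since the slope diverges, nonlinear corrections to the elasticity cannot be neglected in this regime.

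Such corrections were studied by Purrello, Iguain and Kolton~\cite{PIK} for static noise, and by Al\'es and L\'opez~\cite{AL21} for temporally correlated noise with $\rho=0$. These works obtain $\alpha$ and $z$ from scaling arguments and observe faceted scaling numerically. Recently Bernard, Iguain, Kolton and Rosso~\cite{BIKR} proposed that faceted scaling results from a competition between typical and rare slope increments, which makes the slope bifractal. They derived $\alpha_s$ for static noise, where the stationary slope is an explicit function of a Brownian bridge.

When the noise depends on time the surface never reaches force balance, and no such representation is available. One may then ask whether the scaling arguments are exact, and whether faceting is a true asymptotic property.

We prove here that both answers are affirmative, for all $\rho$ and $\theta$ above the threshold and for every degree of anharmonicity. We also prove that the slope spectrum has exactly two linear branches. The EW exponent no longer describes the width, but it still fixes the low moments of the slope increments, and it equals $\alpha_s$ when the degree of anharmonicity is close to one. The high moments involve one further exponent, which we bound but do not compute.

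The proof uses intrinsic scaling~\cite{DiB} and the compactness approach to Schauder estimates~\cite{Simon}. Pathwise estimates for related stochastic equations appear in Refs.~\cite{OW,TW}. Our two main ingredients are a bound on slope increments that depends sharply on the local slope, and a multiscale argument showing that small slopes are rare.

\section{Theoretical analysis}

\subsection{Model and exponents}

On a ring of length $L$ we consider an initially flat surface obeying
\begin{equation}
\partial_t h=\partial_xF(u)+\eta,\qquad u=\partial_xh,\qquad F(u)=\nu u+|u|^{m-1}u,
\label{model}
\end{equation}
with $\nu\ge0$ and $m>1$. A quartic elastic energy corresponds to $m=3$. Let $\rho,\theta\in[0,1/2)$, $K=\rho+1/2$ and $H=\theta+1/2$. The noise is $\eta=\partial_x\partial_tZ$, where
\[
Z(x,t)=\sqrt{2/L}\sum_{k\in(2\pi/L)\mathbb N}k^{-1-\rho}\,[B_k(t)\sin kx-B'_k(t)\cos kx]
\]
and $B_k,B_k'$ are independent fractional Brownian motions of index $H$. Its spectrum is proportional to $|k|^{-2\rho}|\omega|^{-2\theta}$. The mode $k=0$ only moves the mean height and is omitted. Define
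\begin{equation}
\sigma=\rho+2\theta-\tfrac12,\qquad a=\frac{\sigma}{1+(m-1)H},\qquad \alpha=1+a,\qquad z=2-(m-1)a .
\label{exps}
\end{equation}
We assume $\sigma>0$. Then $\sigma=2H+K-2$, $0<a<\sigma<H$ and $1<z<2$. The crossover length is $\ell_c=\nu^{1/[(m-1)a]}$. Slope increments are measured by
\[
S_q(l)=\max_{|y|\le l}\langle|u(x+y,t)-u(x,t)|^q\rangle .
\]
Constants $C$, and those implicit in $\asymp$, never depend on $\nu$, $L$, $t$ or $l$.

\medskip\noindent\textbf{Theorem.} \emph{Let $0<t\le\infty$ and $\xi=\min(L,t^{1/z})\ge\ell_c$.}

\emph{(i) For every $q\ge1$ and $l\le\xi/C$,}
\begin{equation}
W\asymp\xi^\alpha,\qquad \langle|u|^q\rangle^{1/q}\asymp\xi^a,\qquad
\langle|h(x+l)-h(x)|^q\rangle^{1/q}\asymp l\,\xi^a .
\label{global}
\end{equation}
\emph{Hence $\alpha_{\rm loc}=1$ and $\kappa=a/z$.}

\emph{(ii) There is $c_0>0$, uniform over bounded ranges of $m$, such that for all $q,\iota>0$ and $\ell_c\le l\le\xi$,}
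\begin{equation}
P(|u|\le l^a)\le C(l/\xi)^{c_0},\qquad
S_q(l)\le C\xi^{qa}(l/\xi)^{\min\{q\sigma,\,qa+c_0\}-\iota}.
\label{upper}
\end{equation}

\emph{(iii) Let $s_q(r)$ and $p(r)$ denote $S_q(r)$ and $P(|u|\le r^a)$ in the stationary state ($t=\infty$) with $\nu=0$ and $L=1$. For every fixed $\nu$, the stationary state satisfies $L^{-qa}S_q(rL)\to s_q(r)$ as $L\to\infty$. The exponents}
\[
\zeta_q=\liminf_{r\to0}\frac{\ln s_q(r)}{\ln r},\qquad c=\liminf_{r\to0}\frac{\ln p(r)}{\ln r}
\]
\emph{obey $c_0\le c\le1$ and}
\begin{equation}
\zeta_q=\min\{q\sigma,\ qa+c\}\qquad\text{for all }q>0.
\label{bifractal}
\end{equation}
\emph{For $q\le q_c=c/(\sigma-a)$ the lower limit defining $\zeta_q$ is a limit.}
\medskip

In the proof we fix $m_0>1$, and all estimates leading to $c_0$ are uniform in $1<m\le m_0$. We shift time so that the surface is observed at time $0$ and starts at time $-T$. A solution is a continuous periodic function $u$ of zero spatial mean, defined for $t\le0$, such that
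\begin{equation}
\partial_tu=\partial_x^2\,[F(u)+\partial_tZ]
\label{slope}
\end{equation}
in the sense of distributions. If $T<\infty$, then for $t\le-T$ we set $u=0$ and freeze $Z$ in this equation.

By \emph{frame $b$} we mean the fields $b^{-a}u(bx,b^zt)$ and $b^{-2-a}Z(bx,b^zt)$. They satisfy Eq.~(\ref{slope}) with parameters $L/b$, $T/b^z$ and $\nu b^{-(m-1)a}$. The last of these is at most one when $b\ge\ell_c$. Since $2+a=K+zH$, the rescaled noise has the law of $Z$ on the ring of length $L/b$.

\subsection{The noise and the unforced equation}

Let $\Box Z$ be the double increment of $Z$ over the rectangle $[x,x+l]\times[t-\tau,t]$. Summing over modes gives $\langle(\Box Z)^2\rangle\le Cl^{2K}\tau^{2H}$. For a small $\varepsilon'\le\min(1/4,1-H)$, to be fixed below, put
\begin{equation}
N(Z)=\sup\frac{|\Box Z|}{l^K\tau^H\,(|x|+|t|+l+l^{-1}+\tau+\tau^{-1})^{\varepsilon'}} .
\label{norm}
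\end{equation}
This variable has Gaussian tails, uniformly in $L$. To see this, group the rectangles by the dyadic sizes of their sides and by their position on a grid of those sizes. In each group the supremum of $|\Box Z|/l^K\tau^H$ has uniform Gaussian tails by Dudley's bound~\cite{AT}. The number of groups in which the bracket in Eq.~(\ref{norm}) is below $R$ is polynomial in $R$, so a union bound applies. Freezing $Z$ before time $-T$ does not increase $N$.

We shall use one identity repeatedly. Let $e$ and $E$ be continuous, with $\partial_te=\partial_x^2E$. Assume either that both are periodic and $e$ has zero mean, or that $E$ vanishes at the ends of an interval. Solve $Y_{xx}=e$ with periodic or Dirichlet conditions, respectively, and put $\|e\|_{-1}=\|Y_x\|_2$. Then $Y_t=E$ up to a spatial constant in the periodic case, and therefore
\begin{equation}
\frac12\frac{d}{dt}\|e\|_{-1}^2=-\int eE\,dx .
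\label{energy}
\end{equation}

Let $Q=[-1,1]\times[-1,0]$. Consider the smooth functions $f$ on $[-1,1]$ with $f(0)=0$ and $0<f'\le m_0+1$, whose derivative is nonincreasing to the left of some point $v_*$ and nondecreasing to its right. Their uniform closure $\mathcal F$ is compact.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $0<\mu<1$ and $f\in\mathcal F$. If $v:Q\to[-1,1]$ is continuous and $v_s=f(v)_{yy}$, then $|f(v(y,0))-f(v(0,0))|\le C_\mu|y|^\mu$ for $|y|\le1/2$.}

\smallskip\noindent\emph{Proof.} Suppose first that $f$ is one of the smooth functions above and $v$ is a classical solution. Put $J=f(v)-f(v_*)$ and $g=J_y$. The shape of $f'$ gives $|J|\le2f'(v)$, hence $J^2\le Cf'(v)$. Also $g_s=(f'(v)g_y)_y$. Take an even integer $n\ge2$ and a cutoff $\chi\ge0$ that equals one on $[-1/2,1/2]\times[-1/2,0]$ and vanishes near the sides and bottom of $Q$. Define
\[
I=\int(\chi g)^{n+2}dy,\qquad D=\int\chi^{n+2}f'(v)\,g^{n-2}g_y^2\,dy .
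\]
Integration by parts and the inequalities of Young and H\"older give
\[
\frac{d}{ds}\int\chi^{n+2}g^n\,dy\le-D+C\int(\chi g)^ndy\le-D+CI^{n/(n+2)},
\]
\[
I=-\int J\,(\chi^{n+2}g^{n+1})_y\,dy\le C(ID)^{1/2}+CI^{(n+1)/(n+2)} .
\]
The second line yields $I\le C(1+D)$, so the right side of the first is at most $C$. Thus $\int_{-1/2}^{1/2}g^ndy\le C$ for $s\ge-1/2$. This is a H\"older bound on $f(v)$ with exponent $1-1/n$.

In general, take smooth $f_j\to f$ as above. Take classical solutions $v_j$~\cite{LSU} with values in $[-1,1]$, whose data on the sides and bottom of $Q$ converge uniformly to those of $v$. Apply Eq.~(\ref{energy}) to $e=v-v_j$, with $E$ equal to $f(v)-f_j(v_j)$ minus the affine interpolation of its values at $y=\pm1$. This gives $\iint(v-v_j)[f(v)-f(v_j)]\to0$. Since $f$ is monotone and Lipschitz, $f_j(v_j)\to f(v)$ in $L^2(Q)$. The H\"older bound passes to the limit for almost every $s\ge-1/2$, and to $s=0$ by continuity. \hfill$\blacksquare$

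\subsection{Slope increments at a given local slope}

Where the slope is $u_0$ and fluctuates by $\delta$, the stiffness is of order $A(|u_0|+\delta)$, with $A(s)=\nu+s^{m-1}$. An EW surface of stiffness $A$ has slope increments of order $l^\sigma A^{-H}$. This suggests measuring an increment $\delta$ by the increasing function
\[
\Psi_{u_0}(\delta)=\delta\,A(|u_0|+\delta)^H\ \ge\ \max\{\delta^{\sigma/a},\ \delta\,|u_0|^{\sigma/a-1}\}.
\]
Fix $0<\varepsilon\le\min\{\sigma/2,(H-\sigma)/2,1/(2m_0)\}$, and write $\Omega=1+|x|+|t|^{1/2}+l+l^{-1}$. Given $M\ge1$, a point $(x,t)$ and a length $l$, we set $u_0=u(x,t)$ and define $\delta$ and $\tau$ by
\begin{equation}
\Psi_{u_0}(\delta)=C_1M\,l^\sigma\Omega^\varepsilon,\qquad \tau=l^2/A(|u_0|+\delta).
\label{box}
\end{equation}

\medskip\noindent\textbf{Lemma 2.} \emph{There are $\varepsilon',C_1,C_2$ with the following property. If $\nu\le1$ and $N=N(Z)<\infty$, then Eq.~(\ref{slope}) has a unique solution. With $U=1+|u(0,0)|$ and $M=C_2(1+N)^2U^\varepsilon$, it satisfies, for all $x$, $t\le0$ and $l>0$,}
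\begin{gather}
\Psi_{u_0}(|u(x\pm l,t)-u_0|)\le M\,l^\sigma\Omega^\varepsilon,\label{P1}\\
|u-u_0|\le\delta/2\quad\text{on }[x-l,x+l]\times[t-\tau,t],\label{P2}\\
1+|u(x,t)|\le(CMU)^{2m+1}(1+|x|+|t|)^2 .\label{P3}
\end{gather}

\noindent\emph{Proof.} In Steps 1 and 2 we assume that a solution satisfies Eq.~(\ref{P1}) with some $M\ge M_*=C_2(1+N)^2U^\varepsilon$.

\emph{Step 1: rescaling.} On $Q$ define
\[
v(y,s)=\frac{u(x+ly,t+\tau s)-u_0}{\delta},\quad
f(v)=\frac{F(u_0+\delta v)-F(u_0)}{\delta A(|u_0|+\delta)},\quad
w(y,s)=\frac{Z(x+ly,t+\tau s)}{\delta l^2}.
\]
Then $f\in\mathcal F$ and $v_s=[f(v)+w_s]_{yy}$. Let $\varkappa$ be the best constant in $|\Box w|\le\varkappa|\Delta s|^{1/4}$ for rectangles in $Q$ of duration $|\Delta s|$.

From $\delta^{m-1}\le A$ and $\delta A^H\ge l^\sigma$ we get $\tau\le l^z$. So two simultaneous points of the box at distance $\varrho l$ have weight at most $C\Omega/\varrho$. If $|u'-u_0|\le\delta/2$, then $\Psi_{u'}(k\delta)\ge2^{1-m}\min(k,1)^m\,\Psi_{u_0}(\delta)$ for all $k>0$. For large $C_1$, Eq.~(\ref{P1}) therefore gives
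\begin{equation}
|v(y',s)-v(y,s)|\le\big(C|y-y'|^{\sigma/2}/C_1\big)^{1/m_0}\qquad\text{whenever }|v(y,s)|\le\tfrac12 .
\label{space}
\end{equation}
Testing the equation with a bump $\phi$ of unit mass and width $\varrho$ in $[-1,1]$ gives
\begin{equation}
\Big|\int[v(y,s)-v(y,s')]\phi\,dy\Big|\le C\varrho^{-2}\big(O\,|s-s'|+\varkappa|s-s'|^{1/4}\big),
\label{time}
\end{equation}
where $O$ is the largest spatial oscillation of $v$ between the two times.

Go backwards in time from $v(0,0)=0$. As long as $|v(0,s)|\le1/2$, these two bounds with $\varrho=1$ imply $|v|\le C(C_1^{-1/m_0}+\varkappa)$. We fix $C_1$ large and $\varkappa_0$ small so that this is at most $1/4$ for $\varkappa\le\varkappa_0$. By continuity, Eq.~(\ref{P2}) holds whenever $\varkappa\le\varkappa_0$. Equations~(\ref{space}) and (\ref{time}) then give $v$ a fixed modulus of continuity on $Q$.

\emph{Step 2: the rescaled noise is small.} We have $l^K\tau^H/(\delta l^2)=l^\sigma/\Psi_{u_0}(\delta)$. Also $\delta\le CM\Omega^2$ and $1/\tau\le2\Omega^2(1+|u_0|+\delta)^m$. Equation~(\ref{norm}) thus yields
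\[
\varkappa\le\frac{CN}{M\Omega^\varepsilon}\,\big[M\Omega(1+|u_0|)\big]^{2(m+2)\varepsilon'} .
\]
Choose $\varepsilon'$ with $2(m_0+2)(2m_0+5)\varepsilon'\le\varepsilon/2$. At any point $(x,t)$ where Eq.~(\ref{P3}) holds, and for every $l$, we get
\begin{equation}
\varkappa\le CNU^{\varepsilon/2}M^{-1/2}\le C\,C_2^{-1/2}.
\label{kappa}
\end{equation}
This applies at the origin, so Eq.~(\ref{P2}) holds there if $C_2$ is large. At the origin, for $l\ge1$, we have $\delta\le CMl^{a+\varepsilon}\le CMl$ and
\[
\tau\ge l^{z-(m-1)\varepsilon}(CMU)^{-m}\ge l^{1/2}(CMU)^{-m}.
\]
The box with $l=(CMU)^{2m}(1+|x|+|t|)^2$ therefore contains $(x,t)$. This proves Eq.~(\ref{P3}) everywhere. Hence Eqs.~(\ref{kappa}) and (\ref{P2}) hold everywhere too.

\emph{Step 3: closing the estimate.} Let $Z$ be smooth, $\nu>0$ and $T<\infty$. The equation is then nondegenerate and has a solution~\cite{LSU}. The maximum principle for $u$ and for $\partial_th$ shows that $u$ is bounded and Lipschitz in $x$. So the best constant $M$ in Eq.~(\ref{P1}) is finite. Suppose that it exceeds $M_*$.

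Choose $\mu<1$ with $\mu H>\sigma+\varepsilon$, and let $R\ge2$. If $\varkappa$ is small enough in terms of $R$, then
\begin{equation}
|f(v(\pm1/R,0))|\le2C_\mu R^{-\mu}.
\label{compact}
\end{equation}
Otherwise there would be counterexamples with $\varkappa\to0$. By Step 1 and the compactness of $\mathcal F$, a subsequence would converge uniformly to a counterexample to Lemma 1.

Given $(x,t)$ and $l'>0$, apply this with $l=Rl'$. The increment $d=|u(x\pm l',t)-u_0|$ is at most $\delta$, and the corresponding increment of $F$ is at least $dA(|u_0|+d)/C$. By Eq.~(\ref{compact}),
\[
\Psi_{u_0}(d)=d^{1-H}[dA(|u_0|+d)]^H\le CR^{-\mu H}\Psi_{u_0}(\delta)\le CR^{\sigma+\varepsilon-\mu H}M\,l'^\sigma\Omega'^\varepsilon,
\]
where $\Omega'$ is the weight of $(x,t,l')$. Fix $R$ so that the prefactor is at most $1/2$. Then fix $C_2$ so that Eq.~(\ref{kappa}) guarantees Eq.~(\ref{compact}). Now Eq.~(\ref{P1}) holds with $M/2$, which is a contradiction. So it holds with $M_*$.

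\emph{Step 4: general data.} Mollify $Z$, which increases $N$ by at most a constant factor, and approximate $\nu$ and $T$ by positive finite values. The slope vanishes somewhere on the ring, so Eq.~(\ref{P2}) gives $|u(0,0)|\le CM\max(1,L)$. This bounds $U$ along the approximation. By Eqs.~(\ref{P1}) and (\ref{P3}) the solutions are locally bounded and equicontinuous in $x$. Testing as in Eq.~(\ref{time}) gives equicontinuity in $t$. A limit solves Eq.~(\ref{slope}) and satisfies Eq.~(\ref{P1}) with a larger $C_2$, and Steps 1 and 2 apply to it.

For the difference $e$ of two solutions, Eq.~(\ref{energy}) gives
\[
\tfrac{d}{dt}\|e\|_{-1}^2\le-2^{2-m}\int|e|^{m+1}dx\le-C_L^{-1}\|e\|_{-1}^{m+1}.
\]
This forces $e=0$. It does so even for $T=\infty$, because $m>1$ and a nonzero solution of this inequality blows up backwards in finite time. \hfill$\blacksquare$
\medskip

By uniqueness, the law of $u$ is translation invariant, and it is stationary when $T=\infty$. Compactness and uniqueness also show that $u$ converges locally uniformly as $\nu\to0$ or $T\to\infty$. We record one consequence of Eq.~(\ref{P1}). For $|x|\le1$, $|y|\le l\le1$ and $u_0=u(x,0)$,
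\begin{equation}
|u(x+y,0)-u_0|\le CM\min\big\{l^{a(1-\varepsilon/\sigma)},\ l^{\sigma-\varepsilon}|u_0|^{1-\sigma/a}\big\}.
\label{two}
\end{equation}
Increments of order $l^a$ can thus occur only where the slope is small.

\subsection{Small slopes are rare}

We first construct a deterministic change of the noise that pushes the slope away from zero.

\medskip\noindent\textbf{Lemma 3.} \emph{Let $\nu\le1$ and $L,T\ge1$. For each $\bar N$ there are $\lambda\ge2$ and a deterministic $\Phi$ such that, if $N(Z)\le\bar N+1$ and $|u(0,0)|\le1$, the solution $\tilde u$ driven by $Z+\Phi$ obeys}
\[
\lambda/2\le\tilde u(0,0)\le2\lambda .
\]
\emph{The force $\partial_x\partial_t\Phi$ is bounded in $C^1$ and supported in $|x|\le1/2$ (modulo $L$), $|t|\le1$. This bound and $\lambda$ do not depend on $\nu$, $L$ or $T$.}

\smallskip\noindent\emph{Proof.} Replace $u$ and $Z$ by $\lambda^{-1}u(x,\lambda^{1-m}t)$ and $\lambda^{-1}Z(x,\lambda^{1-m}t)$. Equation~(\ref{slope}) is preserved with $\nu\lambda^{1-m}$ in place of $\nu$, and $N$ does not increase. By Eq.~(\ref{P3}), now $|u|\le C/\lambda$ on $Q$. Constants in this proof depend on $\bar N$ but not on $\lambda$.

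Take a smooth even $\beta$ supported in $(-1/2,1/2)$, with $\beta(0)=1$ and $\int\beta^3=0$. Take a smooth $\chi$ supported in $(-1,1)$, with $\chi(0)=1$. Then $u^*=[\beta(x)\chi(t)]^3$ equals $Y_{xx}$ for a compactly supported $Y$, which we extend periodically. Moreover $F(u^*)\in C^2$. The function $u^*$ solves Eq.~(\ref{slope}) with the noise
\[
\Phi=Y-\int_{-1}^tF(u^*)\,dt' ,
\]
and $|\Box\Phi|\le C\min(l,1)\min(\tau,1)$. In particular $N(\Phi)\le C$.

The error $e=\tilde u-u-u^*$ vanishes at $t=-1$ and solves
\[
e_t=[F(\tilde u)-F(u+u^*)+E]_{xx},\qquad E=F(u+u^*)-F(u)-F(u^*).
\]
Here $|E|\le C/\lambda$, and $E$ vanishes off the support of $u^*$. Equation~(\ref{energy}) and Young's inequality give $\|e(\cdot,0)\|_{-1}^2\le C\iint|E|^{1+1/m}\le C/\lambda$. Test $e(\cdot,0)$ with a bump of width $\varrho$ at the origin and apply Eq.~(\ref{two}) to $\tilde u$. The result is
\[
|\tilde u(0,0)-1|\le C\varrho^{-3/2}\lambda^{-1/2}+C(1+|\tilde u(0,0)|)\,\varrho^{a/2}.
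\]
Choose $\varrho$ small and then $\lambda$ large, and undo the rescaling. \hfill$\blacksquare$
\medskip

We now prove the first bound in Eq.~(\ref{upper}). Work in frame $\xi$, so that $L,T\ge1$. Let $l_j=2^{-j}$ for $1\le j\le n$, where $n$ is such that $\nu\le l_n^{(m-1)a}$. Let $N_j$ be the seminorm (\ref{norm}) computed in frame $l_j$.

\emph{Most scales have moderate noise.} The covariance of two double increments of $Z$ factorizes into a spatial and a temporal part. Increments of fractional Brownian motion over durations $\tau\le\tau'$ have correlation at most $C(\tau/\tau')^{1-H}$. Suppose two rectangles have durations $\tau_i$ in frame $l_i$ and $\tau_j$ in frame $l_j$. The ratio $R\ge1$ of their true durations satisfies
\begin{equation}
R\,(\tau_i+\tau_i^{-1})(\tau_j+\tau_j^{-1})\ge2^{z|i-j|}.
\label{ratio}
\end{equation}
So the normalized increments entering $N_i$ and $N_j$ have covariance at most $C2^{-\varepsilon'|i-j|}$ in absolute value. It follows that $\sum_jN_j$ is a supremum of centered Gaussian variables of variance at most $Cn$. Its mean is also at most $Cn$. By the Borell-TIS inequality~\cite{AT}, $\sum_jN_j\le Cn$ outside an event of probability $e^{-n/C}$. We fix $\bar N$ so that this bound allows at most $n/4$ indices with $N_j>\bar N$.

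Let $\Phi_j$ be the function of Lemma 3 for this $\bar N$, constructed in frame $l_j$. Its Cameron-Martin norm does not depend on the frame. Up to a constant factor it is
\[
\|\Phi_j\|^2=L^{-1}\sum_{k\neq0}\int|k|^{2\rho}|\omega|^{2\theta}\,\big|\widehat{\partial_x\partial_t\Phi_j}\big|^2d\omega .
\]
Evaluate it in frame $l_j$, where the force is bounded in $H^1$. Since $|k|^{2\rho}|\omega|^{2\theta}\le1+k^2+\omega^2$, we have $\|\Phi_j\|\le C$. In the same way, frequencies $|\omega|\notin[1/R,R]$ contribute at most $CR^{-\min(2\theta,1-2\theta)}$. Note that $\theta>0$ because $\sigma>0$. We obtain
\begin{equation}
|(\Phi_i,\Phi_j)|+N_i(\Phi_j)\le Ce^{-|i-j|/C}.
\label{orth}
\end{equation}
For the first term, use the Cauchy-Schwarz inequality with $R=2^{z|i-j|/2}$. For the second, use $\min(\tau,1)\le C\tau^H(\tau+\tau^{-1})^{H-1}$ and Eq.~(\ref{ratio}) with $R=1$.

Let $\gamma_j$ be the Gaussian linear functional of $Z$ associated with $\Phi_j$, so that $\langle\gamma_i\gamma_j\rangle=(\Phi_i,\Phi_j)$. By Borell-TIS again, there is $\bar\gamma$ such that at most $n/4$ indices have $|\gamma_j|>\bar\gamma$, outside an event of probability $e^{-n/C}$. With $g(s)=\min\{1,\max(0,1-s)\}$, define
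\[
g_j=g(N_j-\bar N)\,g(|\gamma_j|-\bar\gamma),\qquad G_j=\sum_{i\le j}g_i,\qquad
\Gamma=\sum_{j\le n}g_j\,\mathbf 1\{|u(0,0)|\le l_j^a\}.
\]
We have shown that $P(G_n<n/2)\le2e^{-n/C}$.

\emph{The count $\Gamma$ has an exponential tail.} Fix $k\ge1$. Let $\mathcal E_j$ be the event that $\Gamma\ge k$ and that $j$ is the first index with $G_j\ge k$. On $\mathcal E_j$ we have $g_j>0$, $|u(0,0)|\le l_j^a$ and $k\le G_j<k+1$.

Add $\Phi_j$ to the noise. By Lemma 3 the new slope at the origin lies in $I_j=[\lambda l_j^a/2,\,2\lambda l_j^a]$. So the set of indices counted in the new $\Gamma$ differs from $\{1,\dots,j\}$ by at most $C$ elements. By Eq.~(\ref{orth}), the weights $g_i$ change by at most $C$ in total. Hence, for a constant $C_0$,
\[
\mathcal E_j+\Phi_j\subset\{|\Gamma-k|\le C_0,\ u(0,0)\in I_j\}.
\]
The Cameron-Martin formula~\cite{Bog} reads $P(\mathcal E_j+\Phi_j)=\langle\mathbf 1_{\mathcal E_j}e^{-\gamma_j-\|\Phi_j\|^2/2}\rangle$. This is at least $P(\mathcal E_j)/C$, since $|\gamma_j|\le\bar\gamma+1$ on $\mathcal E_j$. The intervals $I_j$ have bounded overlap, so summing over $j$ gives
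\[
P(\Gamma>k+C_0)\le P(\Gamma\ge k)\le C\,[P(\Gamma\ge k-C_0)-P(\Gamma>k+C_0)].
\]
Therefore $P(\Gamma>k+C_0)\le\frac{C}{1+C}P(\Gamma\ge k-C_0)$, and iteration yields $P(\Gamma\ge k)\le Ce^{-k/C}$.

If $|u(0,0)|\le l_n^a$, then $\Gamma=G_n$. Thus
\[
P(|u(0,0)|\le l_n^a)\le P(G_n<n/2)+P(\Gamma\ge n/2)\le C\,l_n^{c_0}
\]
for some $c_0>0$, as claimed.

\subsection{Global and local exponents}

Suppose $\nu\le1$ and $\min(L,T)\le1$. This covers frame $\xi$, at the observation time and at all earlier times. We claim that $U\le CM$.

Consider the boxes (\ref{box}) at the origin. For $l=1$ we have $\delta\le CM$, so the claim holds if $|u_0|\le\max(1,\delta)$. Otherwise choose $l>1$ with $\delta=|u_0|$. By Eq.~(\ref{P2}) the slope has no zero in this box. This excludes $L\le1$ and forces $\tau<T\le1$, that is, $l^2<A(2|u_0|)$. Then
\[
|u_0|^{1+(m-1)H}\le CMl^{\sigma+\varepsilon}\le CM|u_0|^{(m-1)/2},
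\]
and the claim follows since $H\ge1/2$. Consequently $U^{1-\varepsilon}\le C(1+N)^2$, and all moments of $U$ and $M$ are bounded.

This gives the upper bounds in Eq.~(\ref{global}) for the slope and the height differences. The height has zero mean, so $W^2=\langle h(0,0)^2\rangle$. If $L=1$ we use $|h|\le\int|u|\,dx$. If $T=1$ we test Eq.~(\ref{model}) with a bump $\phi$ of unit mass and width:
\[
\int h(x,0)\phi\,dx=-\int_{-1}^0\!\int F(u)\phi'\,dx\,dt-\int[Z(x,0)-Z(x,-1)]\phi'\,dx .
\]
The right side has bounded moments, and so does $h(0,0)-\int h\phi\,dx$. In both cases $W\le C$.

For the lower bounds, apply Lemma 3 in frame $\xi$, and let $\gamma$ be the functional associated with $\Phi$. Take $\bar N$ and then $\bar\gamma$ so large that $P(N\le\bar N,|\gamma|\le\bar\gamma)\ge3/4$. Either $P(|u_0|>1)\ge1/4$, or the lemma applies on an event of probability at least $1/2$ where $|\gamma|\le\bar\gamma$. In the second case we use the Cameron-Martin formula. Either way,
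\begin{equation}
P(|u_0|\ge1)\ge1/C .
\label{positive}
\end{equation}
By Eq.~(\ref{two}), the $L^q$ norm of $h(l)-h(0)-lu_0$ is at most $Cl^{1+a/2}$. So $h(l)-h(0)$ has norm at least $l/C$ for small $l$, which also gives $W\ge1/C$. Returning to the original units proves part (i).

\subsection{Bifractality and the spectral exponent}

We stay in frame $\xi$ and write $u_0=u(0,0)$ and $r=l/\xi$. We write $X\prec Y$ if, for every $\iota>0$, the probability of $X>r^{-\iota}Y$ decays faster than any power of $r$.

In Eq.~(\ref{two}), $\varepsilon$ is arbitrarily small and $M$ has all moments. Split the average according to $|u_0|\le r^a$, $|u_0|>1$, or $(b/2)^a<|u_0|\le b^a$ with dyadic $b\in[r,1]$. This gives
\begin{equation}
S_q(r)\le Cr^{-\iota}\Big[r^{q\sigma}+\sup_{r\le b\le1}r^{q\sigma}b^{-q(\sigma-a)}P(|u_0|\le b^a)\Big].
\label{split}
\end{equation}
Inserting $P(|u_0|\le b^a)\le Cb^{c_0}$ completes part (ii).

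For part (iii) take $L=1$ and $T=\infty$. Sending the physical size to infinity sends the rescaled $\nu$ to zero. The stated convergence then follows from the continuity in $\nu$ and the moment bounds. From now on $\nu=0$.

The slope has a zero on the ring. By Eq.~(\ref{two}), with probability at least $1/2$ we have $|u|\le r^a$ on an interval of length $r^{\sigma/(\sigma-\varepsilon)}/C$ around it. Translation invariance gives $p(r)\ge r^{\sigma/(\sigma-\varepsilon)}/C$. Hence $c_0\le c\le1$. Since $p(b)\le Cb^{c-\iota}$, Eq.~(\ref{split}) gives $\zeta_q\ge\min\{q\sigma,qa+c\}$.

For the converse we show that small slope increments would require an improbably small noise. We use two choices of an event, an amplitude and a duration:
\begin{align*}
\text{typical:}\quad&\mathcal E=\{1\le|u_0|\le V\},&\bar\delta&=r^\sigma,&\bar\tau&=r^2(V+1)^{1-m};\\
\text{rare:}\quad&\mathcal E=\{|u_0|\le r^a\},&\bar\delta&=r^a,&\bar\tau&=r^z .
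\end{align*}
By Eq.~(\ref{positive}), we can fix $V$ so that the first event has positive probability. In both cases $P(\mathcal E)\ge r^2/C$ and $r^{K-2}\bar\tau^H\asymp\bar\delta$. On $\mathcal E$, uniformly over the box $[-r,r]\times[-\bar\tau,0]$,
\begin{equation}
|u-u_0|\prec\bar\delta,\qquad F'(u)\prec r^2/\bar\tau .
\label{onbox}
\end{equation}
This follows from Eq.~(\ref{P2}) in the typical case, and from Eq.~(\ref{P3}) in frame $r$ in the rare case.

Let $D_q$ be the average of $|u(x,t)-u(0,t)|^q$ over the box. By stationarity, $\langle D_q\rangle\le s_q(r)$. Test Eq.~(\ref{slope}) with a smooth function $\psi(x/r)\chi_i(t/\bar\tau)$ supported in the box, where $\psi\ne0$ and $\int\psi=0$. We may subtract $u(0,t)$ from $u$, and $F(u(0,t))$ from $F(u)$. On $\mathcal E$, Eq.~(\ref{onbox}) then gives
\[
\bar\delta\,|X_i|\prec D_1,\qquad X_i=r^{-K}\bar\tau^{-H}\iint Z(ry,\bar\tau s)\,\psi''(y)\chi_i'(s)\,dy\,ds .
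\]
Choose $\chi_1,\dots,\chi_n$ orthonormal for the kernel $|s-s'|^{2H-2}$. The $X_i$ are then independent Gaussian variables. Their common variance is a Riemann sum that tends to a positive multiple of $\int|k|^{2-2\rho}|\hat\psi|^2dk$ as $r\to0$. Thus $P(\max_i|X_i|\le r^\iota)\le C_nr^{n\iota}$. Since $n$ is arbitrary, $\bar\delta\prec D_1$ on $\mathcal E$.

It follows that $\bar\delta^q\prec D_q$ on $\mathcal E$. For $q\ge1$ this is Jensen's inequality. For $q<1$ it follows from $D_1\prec\bar\delta^{1-q}D_q$, a consequence of Eq.~(\ref{onbox}). The exceptional probabilities are negligible against $P(\mathcal E)$. So for every $\iota>0$ and all small $r$,
\[
s_q(r)\ge r^\iota\max\{r^{q\sigma},\ r^{qa}p(r)\}.
\]
This proves Eq.~(\ref{bifractal}) and the existence of the limit for $q\le q_c$. The theorem is proved.

We finally translate this into a statement on the spectrum. The tail $\Sigma(r)=\sum_{|k|\ge1/r}k^2\langle|\hat h(k)|^2\rangle$ defines $\alpha_s$ through $2(\alpha_s-1)=\liminf_{r\to0}\ln\Sigma(r)/\ln r$. Parseval's identity gives $\Sigma(r)\le Cs_2(r)$ and $s_2(r)\le C\sum_{j\ge0}4^{-j}\Sigma(2^jr)$. Since $\zeta_2<2$, we obtain $\alpha_s=1+\zeta_2/2$, that is,
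\begin{equation}
\alpha_s=\begin{cases}1/2+\rho+2\theta&\text{if }c\ge2(\sigma-a),\\ \alpha+c/2&\text{if }c<2(\sigma-a).\end{cases}
\label{alphas}
\end{equation}
Typical increments control the first branch, and points of small slope control the second. On both branches
\[
1=\alpha_{\rm loc}<\alpha<\alpha_s\le\min\{\alpha_{\rm EW},\ \alpha+1/2\},
\]
so the scaling is faceted for every $m>1$.

Both branches occur. As $m\to1$, $\sigma-a$ tends to zero while $c_0$ stays positive. Hence there is $m_*(\rho,\theta)>1$ such that $\alpha_s=\alpha_{\rm EW}$ exactly for $1<m\le m_*$. Since $c\le1$, the second branch applies whenever $\sigma-a>1/2$. This is the case for $\sigma>1/2$ and large $m$.

\section{Comparison with earlier results}

As $m\to1$, Eqs.~(\ref{exps}) and (\ref{alphas}) reduce to $\alpha=\alpha_s=\alpha_{\rm EW}$, $z=2$ and $\kappa=\sigma/2$, the exponents of Ref.~\cite{AL20}. For a quartic energy and $\rho=0$ they give, for $\theta>1/4$,
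\[
\alpha=\frac{3+8\theta}{4+4\theta},\qquad z=\frac{5}{2+2\theta},\qquad\kappa=\frac{4\theta-1}{10},\qquad \alpha<\alpha_s\le\frac12+2\theta .
\]
The values of $\alpha$, $z$ and $\kappa$ are those of the power counting used in Refs.~\cite{PIK,AL21}. Part (i) shows that they hold without even logarithmic corrections. Parts (ii) and (iii) concern quantities that power counting does not determine, and they establish the faceted phase reported in Ref.~\cite{AL21}.

Static noise corresponds formally to $\theta=1/2$ and $\rho=0$, where $\sigma=1/2$ and $a=1/(2m)$. With $c=1/2$, the codimension of the zeros of Brownian motion, Eq.~(\ref{bifractal}) becomes the spectrum derived for that case in Ref.~\cite{BIKR}.

The anharmonic term does not lower the threshold found in Ref.~\cite{AL20}. For $\sigma\le0$ we restrict the noise to $|k|\le1$, so that the slope is a function. Let $h^0$ and $u^0$ be the height and slope of the EW surface of unit stiffness driven by the same noise. Young's inequality gives, for $\nu\le1$,
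\[
\frac12\frac{d}{dt}\int(h-h^0)^2dx=-\int[F(u)-u^0](u-u^0)\,dx\le\int\Big[-\tfrac12|u|^{m+1}+C(1+|u^0|^{m+1})\Big]dx .
\]
The field $u^0$ is Gaussian, with variance at most $CL^{-1}\sum_{0<k\le1}k^{2-2\rho}\min(t,k^{-2})^{2H}$. This is bounded for $\sigma<0$ and is $O(\ln t)$ for $\sigma=0$. The time average of $\langle|u|^{m+1}\rangle$ is therefore bounded below the threshold, and grows at most as a power of $\ln t$ at the threshold.

\section{Conclusions}

We have determined the scaling class of anharmonic surfaces in the whole region $\rho+2\theta>1/2$. Super-roughening in the strict sense $\alpha_s=\alpha$ is special to the linear equation. For every $m>1$ the global exponent drops to the value in Eq.~(\ref{exps}), while typical slope increments keep the exponent $\sigma$ of the linear theory. The larger increments, of order $l^{\alpha-1}$, are confined to the polynomially rare points where the slope nearly vanishes. These two facts produce faceted scaling and the bifractal law (\ref{bifractal}).

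Some questions remain open. We have not computed $c$ or $m_*$, nor shown that the lower limit defining $c$ is a limit. For $m=3$, Eq.~(\ref{alphas}) is therefore an exact relation with bounds rather than a closed formula. The proof also relies on the conservative form of the elastic force. It does not cover the Kardar-Parisi-Zhang equation, for which a similar threshold has been observed numerically~\cite{AL19}.

\begin{thebibliography}{99}
\bibitem{BS} A.-L. Barab\'asi and H. E. Stanley, \emph{Fractal Concepts in Surface Growth} (Cambridge University Press, 1995).
\bibitem{FV} F. Family and T. Vicsek, J. Phys. A \textbf{18}, L75 (1985).
\bibitem{Ramasco} J. J. Ramasco, J. M. L\'opez, and M. A. Rodr\'iguez, Phys. Rev. Lett. \textbf{84}, 2199 (2000).
\bibitem{AL20} A. Al\'es and J. M. L\'opez, J. Stat. Mech. (2020) 033210; arXiv:1911.10937.
\bibitem{PT} N.-N. Pang and W.-J. Tzeng, Phys. Rev. E \textbf{70}, 011105 (2004).
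\bibitem{PIK} V. H. Purrello, J. L. Iguain, and A. B. Kolton, Phys. Rev. E \textbf{99}, 032105 (2019).
\bibitem{AL21} A. Al\'es and J. M. L\'opez, Phys. Rev. E \textbf{104}, 044108 (2021).
\bibitem{BIKR} M. Bernard, J. L. Iguain, A. Kolton, and A. Rosso, \emph{Origins of faceted anomalous scaling}, arXiv:2610.26356 (2026).
\bibitem{DiB} E. DiBenedetto, \emph{Degenerate Parabolic Equations} (Springer, 1993).
\bibitem{Simon} L. Simon, Calc. Var. Partial Differ. Equ. \textbf{5}, 391 (1997).
\bibitem{OW} F. Otto and H. Weber, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{7}, 64 (2019).
\bibitem{TW} M. Tempelmayr and H. Weber, \emph{A priori bounds for stochastic porous media equations via regularity structures}, arXiv:2507.03575 (2025).
\bibitem{AT} R. J. Adler and J. E. Taylor, \emph{Random Fields and Geometry} (Springer, 2007).
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov, and N. N. Ural'tseva, \emph{Linear and Quasilinear Equations of Parabolic Type} (American Mathematical Society, 1968).
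\bibitem{Bog} V. I. Bogachev, \emph{Gaussian Measures} (American Mathematical Society, 1998).
\bibitem{AL19} A. Al\'es and J. M. L\'opez, Phys. Rev. E \textbf{99}, 062139 (2019).
\end{thebibliography}

\end{document}
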